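\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F_2}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\MUR}{MU_{\mathbf R}}
\newcommand{\dd}{\bar{\mathfrak d}}
\newcommand{\hE}{\hat E}
\newcommand{\bD}{\bar\Delta}
\newcommand{\mm}{\mathfrak m}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The $C_4$ analog of real $K$-theory]
{A short computation of the slice spectral sequence for the $C_4$ analog
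of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Hill, Hopkins and Ravenel that
determines the slice spectral sequence of the $C_4$-spectrum $K_{[2]}$,
with all of its differentials and exotic Mackey functor extensions.
The exact sequence relating $C_4$ to $C_2$ gives a crude bound on the
lengths of Tate differentials, and the long differentials are then forced
by their degrees. The same exact sequence solves the extension problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solution of the Kervaire invariant problem in \cite{HHR16} rests on a
periodic $C_8$-spectrum built from a norm of the real cobordism spectrum
$\MUR$. For $C_2$, a small version of the same construction yields Atiyah's
real $K$-theory, whose slice spectral sequence was found by Dugger
\cite{Dug}. For $C_4$ it yields a $32$-periodic spectrum $K_{[2]}$ and a
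connective form $k_{[2]}$. Our purpose is to give a simpler proof of the
following result of Hill, Hopkins and Ravenel \cite{HHR17}.

\begin{main}
The integrally graded slice spectral sequence of Mackey functors for
$K_{[2]}$ has the $E_2$-term of Proposition \ref{prop-slices} and the
differentials of Theorem \ref{thm-slice}. These have lengths $3$, $5$, $7$,
$11$ and $13$. The Mackey functors $\upi_nK_{[2]}$, their filtrations and
their exotic extensions are those of Theorem \ref{thm-homotopy}. The
spectral sequence and homotopy of $k_{[2]}$ are the subobjects described in
Corollary \ref{cor-k}.
\end{main}

The original proof uses norms of differentials, Toda brackets, the
Periodicity Theorem and classes in the Hurewicz image. The differentials
for the connective spectrum were reworked in \cite[\S3]{HSWX}, and the
related homotopy fixed point spectral sequences were treated in
\cite{BO,BBHS}. The most streamlined account we know is the last section of
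\cite{DHL}. There the higher differentials are deduced from a $d_3$ by
means of four general theorems: periodicity, the transchromatic isomorphism
of \cite{MSZ24}, the strong vanishing line of \cite{DLS}, which is proved
with norms, and Tate periodicity and duality \cite{LSY}.

We need none of these. Apart from the definitions and standard formal
properties, we take from \cite{HHR16} only the description of the slices
and three slice differentials, and we quote no result of \cite{HHR17}. The
argument runs as follows. Filter the Tate construction by the Whitehead
tower, let $\tau$ be the map that lowers the filtration by one step, and
let $f$ be the Euler class of the sign representation, multiplied by a unit
to give it an integer degree. Two of the quoted differentials say that
\[
\res^{C_4}_{C_2}(\tau^3)=0\qquad\text{and}\qquad \tau^2f^3=0 .
\]
An element that restricts to zero is divisible by $f$, so $\tau^{11}=0$.
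This is far from sharp, since in fact $\tau^6$ acts as zero, but it is
enough. After the short differentials four families of classes remain, the
length of any differential between them is known modulo $16$, and they can
cancel in only one way. Since the kernel of $f$ is the image of the
transfer, these differentials also settle the extensions.

Several ingredients are borrowed. The divisibility argument goes back to
Quillen and Venkov \cite{QV}. Forcing differentials by a vanishing line is
the method of \cite{DLS,DKLLW}. The exact sequence of the Euler class was
applied to exotic extensions in \cite{HHR17,MSZ20}, and the restriction
argument for the first $d_5$ is adapted from \cite{HHR17}. The relation
between Tate differentials and transfers is used in \cite{BM,BBHS}. The
comparison of the slice spectral sequence with homotopy fixed points and
orbits goes back to Ullman \cite{Ull}; see also \cite{DLS,LSY}. For other
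uses of $\tau$ in slice computations see \cite{Wu}. What we add is the
nilpotence bound above, the observation that so weak a bound suffices, and
a derivation of both quadrants and all extensions from one exact couple.

In \S\ref{sec-spectra} we define the spectra. In \S\ref{sec-general} we set
up the exact couple and prove the bound. The Tate differentials are found
in \S\ref{sec-first} and \S\ref{sec-higher}, and they are carried over to
the slice spectral sequence in \S\ref{sec-slices}. The extensions are the
subject of \S\ref{sec-exotic}.

\section{The spectra $k_{[2]}$ and $K_{[2]}$}\label{sec-spectra}

Everything is localized at $2$, and $\Z$ means $\Z_{(2)}$. Let $G=C_4$,
with generator $\gamma$ and subgroup $G'=C_2$. We write $\res$ and $\tr$
for the maps between these two groups, and $\tr_1^H$ for the transfer from
the trivial group to $H$. The regular representations are
$\rho=1+\sigma+\lambda$ and $\rho_2=1+\sigma_2$. The Euler and orientation
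classes of $V$ are $a_V$ and $u_V$. For any $G$-spectrum, the cofiber
sequence $G/G'_+\to S^0\to S^\sigma$ gives
\begin{equation}\label{eq-euler}
\ker\res=\im a_\sigma\qquad\text{and}\qquad\ker a_\sigma=\im\tr .
\end{equation}

Let $\MUG=N_{G'}^G\MUR$. In $\pi^{G'}_{i\rho_2}\MUG$ we have the generator
$\bar r_i^G$ of \cite[\S5.4]{HHR16} and the image $\bar r_i^{G'}$ of the
corresponding generator for $\MUR$. Put
\[
\bar\alpha=\bar r_1^G,\quad \bar\beta=\gamma\bar\alpha,\quad
\bar v_1=\bar r_1^{G'},\quad \bar v_2=\bar r_3^{G'},\quad
\dd=N_{G'}^G\bar\alpha,\quad D=\dd\cdot N_{G'}^G\bar v_2 .
\]
We drop the bars for the underlying classes, so $\gamma\alpha=\beta$ and
$\gamma\beta=-\alpha$.

\begin{defin}
{\bf The spectra $k$, $K$ and $R$.}
The $\MUG$-module $k=k_{[2]}$ is the quotient of $\MUG$ by the $\bar r_i^G$
for $i\ge2$ and their conjugates. We set $K=K_{[2]}=D^{-1}k$ and
$R=D^{-1}\MUG$.
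\end{defin}

We use the module map $R\to K$, but no product on $K$. The classes $\dd$,
$\bar\alpha$, $\bar\beta$ and $\bar v_2$ are units in $R$. Our two inputs
from \cite{HHR16} are the following.

\smallskip
\noindent(S) {\bf Slices} \cite[Theorems 6.1 and 6.5]{HHR16}.
We have $\pi^u_*k=\Z[\alpha,\beta]$, and the odd slices of $k$ vanish. The
$2i$-slice has one wedge summand for each orbit of monomials of degree $i$,
taken up to sign. It is $S^{m\rho}\wedge\HZ$ for $(\alpha\beta)^m$, and
$G_+\wedge_{G'}S^{i\rho_2}\wedge\HZ$ for any other orbit. The slices of
$\MUG$ are wedges of the same two kinds, and $\upi_0\MUG=\underline\Z$. In
particular $\tr\circ\res=2$ in any module.

\smallskip
\noindent(D) {\bf Slice differentials} \cite[Theorem 9.9]{HHR16}.
In the slice spectral sequence of $\MUG$ the following classes survive to
the indicated pages, and
\[
d_3u_{2\sigma_2}=a_{\sigma_2}^3\bar v_1,\qquad
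d_7u_{2\sigma_2}^2=a_{\sigma_2}^7\bar v_2,\qquad
d_5u_{2\sigma}=a_\sigma^3a_\lambda\dd .
\]

\begin{lem}\label{lem-A}
{\bf The underlying homotopy of $K$.}
In $\pi_*^uk$ we have $v_1=\alpha+\beta$ and
$v_2=\beta(5\alpha^2+5\alpha\beta+\beta^2)$. Put
\[
\delta=\alpha\beta,\quad \mu=\alpha/\beta,\quad \theta=\mu-\mu^{-1},\quad
q=5\theta^2-20\theta+11,\quad S=\Z[\theta,q^{-1}].
\]
Then $A:=\pi_*^uK=\Z[\alpha^{\pm1},\beta^{\pm1},q^{-1}]$, and
\[
A=\Z[\delta^{\pm1}]\oplus F\oplus\gamma F,\qquad\text{where }
F=(S\mu\oplus S\alpha)[\delta^{\pm1}].
\]
\end{lem}

\begin{proof}
Let $\log(z)=z+\sum m_iz^{i+1}$ be the logarithm of the formal group law of
the left unit, and let $l(z)=z+m_1z^2+m_3z^4+\cdots$ be its $2$-typical
part. The $r_i^G$ are defined by
$\log(z)=(\gamma l)(z+\sum r_i^Gz^{i+1})$. The $r_i^{G'}$ are defined
likewise with $\gamma^2$, which multiplies $m_i$ by $(-1)^i$. The second
definition gives $v_1=2m_1$ and $v_2=2m_3+2m_1m_2+12m_1^3$. In
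$\pi_*^uk\otimes\mathbf Q$ the first gives
\[
m_1=\alpha+\gamma m_1,\qquad m_2=2\alpha\,\gamma m_1,\qquad
m_3=\gamma m_3+\alpha^2\gamma m_1 .
\]
Combining these with their conjugates, we get $2m_1=\alpha+\beta$,
$m_2=\alpha(\beta-\alpha)$ and
$4m_3=\alpha^2(\beta-\alpha)-\beta^2(\alpha+\beta)$. The formulas for $v_1$
and $v_2$ follow, and $D$ is underlain by
$\pm\delta v_2\gamma(v_2)=\pm\delta^4q$.

Since $\mu^2=\theta\mu+1$, we have $A_0=S\oplus S\mu$, and hence
$A_2=S\beta\oplus S\alpha$. Since $q(0)$ is odd, $S=\Z\oplus\theta S$.
Finally $\theta=\mu+\gamma\mu$, so $A_0=\Z\oplus S\mu\oplus S\gamma\mu$.
\end{proof}

\section{Generalities on Tate differentials and extensions}
\label{sec-general}

A class of stem $n$ and filtration $s$ has \emph{bidegree} $(n,s)$ and
\emph{excess} $s-n$. A $d_r$ lowers the stem by $1$ and raises the excess
by $r+1$. Throughout, $H$ is $G$ or $G'$.

For $X=R$ or $K$, let $X_{\ge t}$ be the Whitehead tower of the underlying
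spectrum, with its $G$-action. The homotopy of $X$ is even. For $n+s$ even,
put
\[
M^H_{n,s}(X)=\pi_n(X_{\ge n+s})^{tH},\qquad
\hE_2^{n,s}=\hat H^s(H;\pi^u_{n+s}X).
\]
The Tate spectral sequence is that of the exact couple
\[
\cdots\to M_{n,s+2}\xrightarrow{\ \tau\ }M_{n,s}\to\hE_2^{n,s}
\xrightarrow{\ \partial\ }M_{n-1,s+3}\to\cdots .
\]
Thus $d_{2i+1}z$ is the image of $\tau^{1-i}\partial z$, and for
$\tilde z\in M$ with image $z\in\hE_2$,
\begin{equation}\label{eq-couple}
z=0\text{ in }\hE_{2i+2}\quad\Longleftrightarrow\quad
\tau^i\tilde z\in\tau^{i+1}M .
\end{equation}

The Whitehead tower and the Tate construction are multiplicative
\cite{GM,NS}. So $M(R)$ and $\hE_r(R)$ are Green functors acting on $M(K)$
and $\hE_r(K)$, and $\tau$ is an element of $M^G_{0,-2}(R)$. The Leibniz
rule holds in $\hE_r(K)$ for products of classes that come from $\hE_r(R)$.
When $X$ is not named, it is $K$.

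The class $a_\lambda$ is invertible in the Tate construction, and $\dd$
induces equivalences $\Sigma^\rho X_{\ge t}\simeq X_{\ge t+4}$. So for
$f=a_\sigma a_\lambda\dd\in M^G_{1,3}(R)$, \eqref{eq-euler} becomes
\begin{equation}\label{eq-f}
\ker\res=fM^G\qquad\text{and}\qquad\ker f=\tr M^{G'} .
\end{equation}

\begin{thm}\label{thm-nil}
{\bf The nilpotence of $\tau$.}
In $M^G(R)$ we have $\tau^2f^3=0$ and $\tau^{11}=0$. Hence $\hE_{24}=0$,
and every permanent cycle lifts to $M$. Moreover
$K_{hH}\simeq K^H\simeq K^{hH}$.
\end{thm}

\begin{proof}
By (D), the elements $a_{\sigma_2}^7\bar v_2\in\pi^{G'}_{3-4\sigma_2}\MUG$
and $a_\sigma^3a_\lambda\dd\in\pi^G_{1-2\sigma}\MUG$ vanish modulo higher
filtration. They vanish outright, since by (S) the slices of dimension
$\ge8$ are $3$-connected over $G'$ and those of dimension $\ge6$ are
$1$-connected over $G$. The map from $\MUG$ to $R$ respects Whitehead
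towers, and $\bar v_2$ and $\dd$ lift to units carried by $R_{\ge6}$ and
$R_{\ge4}$. So the two relations say that $\res\tau^3=0$ and $\tau^2f^3=0$.
By \eqref{eq-f}, $\tau^3=fh$ for some $h$, and then
\[
\tau^{11}=\pm\tau^2f^3h^3=0 .
\]
The assertions about the spectral sequence follow from the exact couple.

In the same way, $\res a_\lambda^4=a_{\sigma_2}^8=0$ in $\pi_\star R$. So
$a_\sigma$ divides $a_\lambda^4$, and $a_\lambda^{13}=0$ because
$a_\sigma^3a_\lambda=0$. Thus $\tilde EG\wedge R=a_\lambda^{-1}R$ is
contractible, and every $R$-module is both free and cofree.
\end{proof}

Let $E^h$ and $E^o$ be the homotopy fixed point and homotopy orbit spectral
sequences of the tower $K_{\ge t}$. Recall from \cite[\S2]{BM} that the
differentials of $E^h$ are the Tate differentials whose sources have
filtration $\ge0$, with $H^0$ in place of $\hat H^0$. Those of $E^o$ are
the Tate differentials whose targets have filtration $\le-1$, moved by
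$(-1,1)$, with $H_0$ in place of $\hat H^{-1}$.

\begin{lem}\label{lem-pi}
{\bf Recovering homotopy from the exact couple.}
Let $T_n=M_{n,1}$ for odd $n$ and $T_n=M_{n,2}$ for even $n$.
\begin{enumerate}
\item[(i)] There is an exact sequence $0\to T^H_n\to\pi_n^HK\to A_n^H$,
compatible with restriction and transfer. The image consists of the
elements whose classes in $\hat H^0$ are permanent cycles. The subgroup
$T_n^H$ is detected in $E^h$ by the targets of the Tate differentials $d_r$
in stem $n$ and filtration $s$ with $1\le s<r$.
\item[(ii)] If $a\in A_n$ has $H$-norm zero, with class
$\hat a\in\hat H^{-1}(H;A_n)$, then $\tr_1^Ha=\pm\partial\hat a\in T_n^H$.
\item[(iii)] The filtration of $\pi_n^HK$ associated with $E^o$ is
$F^s=\ker(\pi_n^HK\to M^H_{n,s})$ for $s\le0$. In particular
$F^0=\im\tr_1^H$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\pi_n(K_{\ge t})^{hH}$ is $\pi_n^HK$ for $t\le n$. For $t>n$ it
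is $\pi_n(K_{\ge t})^{tH}$, because $(K_{\ge t})_{hH}$ is $t$-connective.
The cofiber sequence $K_{\ge n+1}\to K_{\ge n}\to\Sigma^nHA_n$ now gives
the sequence in (i), and \eqref{eq-couple} gives the graded pieces of
$T_n$.

Apply the norm sequence $X_{hH}\to X^{hH}\to X^{tH}$ to the same cofiber
sequence. In the resulting $3\times3$ diagram, $\tr_1^Ha$ and
$\partial\hat a$ come from the two ways of chasing
$a\in(A_n)_H=\pi_n(K_{\ge n})_{hH}$ to $T_n^H$, so they agree up to sign.
There is no indeterminacy, since $\pi_{n+1}(\Sigma^nHA_n)^{hH}$ and
$\pi_n(K_{\ge n+1})_{hH}$ vanish. Part (iii) is the exactness of the norm
sequence for $K_{\ge n+s}$.
\end{proof}

\section{The first differentials over $C_2$ and $C_4$}\label{sec-first}

Besides $f$, we name the following classes in $\hE_2(R)$ and their images
in $\hE_2(K)$.
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{over }G'}&\multicolumn{2}{c}{\text{over }G}\\
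\hline
\eta_0=a_{\sigma_2}\bar\alpha,\ \eta_1=a_{\sigma_2}\bar\beta&(1,1)
 &x=a_\lambda^2u_{2\sigma}\dd^2&(4,4)\\
\eta=\eta_0+\eta_1&(1,1)&u=a_\lambda^{-1}u_\lambda&(2,-2)\\
c=\eta_0\eta_1&(2,2)&w=u^2&(4,-4)\\
\bar u=a_{\sigma_2}^{-2}u_{2\sigma_2}&(2,-2)&\Delta=xw&(8,0)\\
\bar w=\bar u^2&(4,-4)&\nu=fu&(3,1)\\
\bD=c^2\bar w&(8,0)&y=\tr(c\eta_0)&(3,3)
\end{array}
\]
Then $\res u=\bar u$, $\res x=c^2$ and $\res f=0$. In the cohomology of
$G$, the class $a_\sigma^2/u_{2\sigma}$ is the Chern class of the tensor
square of the complex line $\lambda$, so it equals $2a_\lambda/u_\lambda$.
Hence
\begin{equation}\label{eq-gold}
f^2u=2x\quad\text{and}\quad f^3=0\qquad\text{in }\hE_2(R).
\end{equation}
By (D), $x$ is a cycle for $d_3$ and $d_5$.

Let $B_i=\hat H^i(G';A_{2i})\cong A_{2i}/2$. Thus
$B=\F[\eta_0^{\pm1},\eta_1^{\pm1},q^{-1}]$, where now $q=1+\eta^4/c^2$. Its
elements are powers of $a_{\sigma_2}$ times classes from
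$\pi^{G'}_{*\rho_2}R$, so they are permanent cycles. We have
\[
B^\gamma=\F[\eta,c^{\pm1},q^{-1}],\qquad B=B^\gamma\oplus B^\gamma\eta_0,
\qquad B/\eta=\F[\eta_0^{\pm1}].
\]

\begin{prop}\label{prop-C2}
{\bf $K$ as a $C_2$-spectrum.}
Over $G'$ we have $\hE_2=B[\bar u^{\pm1}]$ and $d_3\bar u=\eta$. Then
$\hE_4=\hE_7=\F[\eta_0^{\pm1},\bar w^{\pm1}]$, $d_7\bar w=\eta_0^3$, and
$\hE_8=0$.
\end{prop}

\begin{proof}
The element $\gamma^2$ acts on the torsion free group $A_{2i}$ by $(-1)^i$,
which gives $\hE_2$. The differentials are those of (D), since
$v_2\equiv\alpha^3$ modulo $(2,v_1)$.
\end{proof}

For $b\in B^\gamma$ put $[b]=\tr(b\eta_0)$, so that $\res[b]=\eta b$ and
$y=[c]$.

\begin{prop}\label{prop-d3}
{\bf The first differential over $C_4$.}
Over $G$ we have $\hE_2=N[u^{\pm1}]$, where
\[
N=\Z/4[x^{\pm1}]\oplus\F[x^{\pm1}]f\oplus[B^\gamma].
\]
For $z\in N$ we have $d_3(zu^i)=i\,[\res z]u^{i-1}$. Consequently
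\[
\hE_4=\hE_5=\Z/4[x^{\pm1},w^{\pm1}]\oplus
\F[x^{\pm1},w^{\pm1}]\{f,f^2,\nu,y\},
\]
and all of this comes from $\hE_5(R)$.
\end{prop}

\begin{proof}
We use the splitting of Lemma \ref{lem-A}. Since $\gamma\delta=-\delta$,
the summand $\Z[\delta^{\pm1}]$ contributes the groups $\Z/4\,x^ju^i$ and
$\F\,fx^ju^i$. The cohomology of the induced summand $F\oplus\gamma F$
restricts isomorphically onto
$(1+\gamma)B[\bar u^{\pm1}]=\eta B^\gamma[\bar u^{\pm1}]$. So does
$[B^\gamma][u^{\pm1}]$, which may therefore replace it. This gives $\hE_2$.

The group $\pi_2^uR$ is a torsion free module over
$\Z[G]/(1+\gamma^2)$, so it is a filtered colimit of induced modules, and
restriction is injective on its cohomology. Hence $d_3\bar u=\eta$ forces
$d_3u=\tr\eta_0$ in $\hE_3(R)$. The elements of $N$ are $d_3$-cycles, so
the formula follows from the Leibniz and Frobenius rules.

The kernel of $z\mapsto[\res z]$ is spanned by the $2x^j$ and $fx^j$. Its
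image is $[\F[c^{\pm2}]\oplus\eta B^\gamma]$, which has the complement
$\F[x^{\pm1}]y$ in $[B^\gamma]$. As $2u=f^2wx^{-1}$, this gives $\hE_4$.
Both $2$ and $f$ kill $\tr\eta_0$, so $w$ and $\nu$ are $d_3$-cycles in $R$.
\end{proof}

\section{Higher differentials}\label{sec-higher}

Let $\Lambda$ be the group of monomials $x^jw^{2i}$, and let $P$ be the
subgroup of index $2$ on which $i+j$ is even.

\begin{thm}\label{thm-tate}
{\bf The higher Tate differentials over $C_4$.}
The differentials after $d_3$ are the following, for $\ell\in\Lambda$ and
$p\in P$.
\begin{gather*}
d_5(w\ell)=\nu\ell,\qquad d_5(fw\ell)=2x\ell,\qquad
d_5(\nu w\ell)=\nu^2\ell,\\
d_7(2w\ell)=y\ell,\qquad d_7(xp)=yxw^{-1}p,\qquad
d_{11}(yx^{-1}wp)=f^2p,\\
d_{13}(fx^{-2}w^2p)=p,\qquad d_{13}(f^2x^{-2}w^2p)=fp .
\end{gather*}
In particular $\hE_{14}=0$.
\end{thm}

\begin{proof}
\emph{The differentials that come from $G'$.}
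If $w$ survived to $\hE_7$, then $d_7w$ would restrict to
$d_7\bar w=\eta_0^3\ne0$. But $d_7w$ would be a multiple of $y$, and
$\res y=c\eta$ is zero on that page. So $d_5w\neq0$, and the only possible
value is $\nu$. The classes $x$, $f$, $y$ and $\nu$ are $d_5$-cycles. We
have $f\nu=2x$, $\nu^2=f^2w$ and $f^2\nu=y\nu=0$. The Leibniz rule now
gives the stated $d_5$s and leaves
\[
\hE_7=\F[\Lambda]\{1,\ f,\ f^2,\ 2w,\ y,\ yw\}.
\]
Transferring the $d_7$ on $\res(w\ell)$ gives
$d_7(2w\ell)=\tr(c\eta_0\res\ell)=y\ell$.

\emph{The possible lengths.}
The stem modulo $4$ and the excess modulo $16$ are constant on each of
these six families. Their values are, in order,
\[
(0,0),\quad(1,2),\quad(2,4),\quad(0,8),\quad(3,0),\quad(3,8).
\]
So any further differential follows one of the arrows in
\[
\Lambda\xrightarrow{\ 7\ }yw\Lambda\xrightarrow{\ 11\ }f^2\Lambda
\xrightarrow{\ 13\ }f\Lambda\xrightarrow{\ 13\ }\Lambda ,
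\]
where the label is its length modulo $16$. By Theorem \ref{thm-nil} no
length exceeds $23$. The last three labels are therefore exact, and the
first arrow has length $7$ or $23$.

Write $d_7\ell=\chi(\ell)\,yw^{-1}\ell$ with $\chi(\ell)\in\F$. The class
$w^2$ survives to $\hE_7(R)$, because $2d_5w=\tr\res d_5w$ factors through
$\hat H^1(G';\pi_4^uR)=0$. The class $x$ does too. By the Leibniz rule,
$\chi$ is a homomorphism.

\emph{Killing $f^2$ and $1$.}
These two classes are permanent cycles, so they must be hit. The class
$f^2$ can only be $d_{11}(yx^{-1}w)$. This source must be nonzero on
$\hE_8$, so $\chi(x^{-1}w^2)=0$. The class $1$ can only be
$d_{13}(fx^{-2}w^2)$. If $\chi(x^{-2}w^2)$ were zero, then $x^{-2}w^2$ and
its product with $f$ would be cycles for all $d_r$ with $r<23$. So
$\chi(x^{-2}w^2)=1$. It follows that $\chi(x)=\chi(w^2)=1$ and
$\ker\chi=P$.

The only possible value of $d_{23}p$ is $yw^{-1}\cdot x^2w^{-2}p$, which
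was already hit by $d_7$. So $p$, $fp$ and $f^2p$ are permanent cycles.
Each must be hit, and each has just one possible source, the one stated.
These sources and targets exhaust $\hE_8$.
\end{proof}

\section{Slices and slice differentials}\label{sec-slices}

Let $E_r$ be the slice spectral sequence of $K$. The slice filtration is
underlain by the Whitehead tower, so there are maps of spectral sequences
\[
E^o\xrightarrow{\ \psi\ }E\xrightarrow{\ \phi\ }E^h .
\]
By Theorem \ref{thm-nil} they induce isomorphisms of abutments. We also
write $\psi(z)$ for the image of a Tate class $z$ of negative filtration.

\begin{prop}\label{prop-slices}
{\bf The slice $E_2$-term.}
At the trivial subgroup, $E_2$ is $A$ in filtration $0$. At $H=G$ or $G'$
it is concentrated in even excess and is as follows.
\begin{enumerate}
\item[(i)] In stems $n\ge0$, the map $\phi:E_2^{n,s}\to H^s(H;A_{n+s})$ is
bijective in excess $\le2$ and injective in excess $4$. In excess $\ge2$,
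$E_2$ vanishes for $G'$, and for $G$ it has the $\F$-basis $f^ix^j$ with
$i\ge1$ and $j\ge0$.
\item[(ii)] In stems $n<0$, the map $\psi:H_{-s}(H;A_{n+s})\to E_2^{n,s}$
is bijective in excess $\ge4$ and surjective in excess $2$. In excess
$\le2$, $E_2$ vanishes for $G'$, and for $G$ it has an $\F$-basis $z_{i,j}$
with $i\ge0$ and $j\ge1$. Here $z_{i,j}$ has stem $-i-4j-1$ and excess
$2-2i$, and
\[
z_{0,j}=\psi(x^{-j}),\quad fz_{i+1,j}=z_{i,j},\quad
xz_{i,j+1}=z_{i,j},\quad xz_{i,1}=0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The slices of $K$ are colimits, under multiplication by $D$, of
desuspended slices of $k$. By (S), $\Sigma^{-m\rho}P^{4m}_{4m}k$ is the
Eilenberg--Mac\,Lane spectrum of the fixed point functor of a permutation
module. Maps between such functors are determined by the underlying
modules, so the $4m$-slice of $K$ is $\Sigma^{m\rho}H\underline{A_0}$. By
Lemma \ref{lem-A}, the $t$-slice for even $t$ is thus a filtered colimit of
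wedges of copies of $G_+\wedge_{G'}S^{(t/2)\rho_2}\wedge\HZ$, together with
one summand $S^{m\rho}\wedge\HZ$ when $t=4m$. It suffices to treat these
summands. Stem $n$ of the $t$-slice has excess $t-2n$. Slices with $t\ge0$
contribute only to stems $n\ge0$, and the others only to stems $n<0$.

Each summand is built from cells $G/J_+\wedge S^d\wedge\HZ$. On a free
cell, $\phi$ and $\psi$ are equivalences. On any cell, the cofiber of
$\psi$ is $d$-connective. The cofiber of $\phi$ has homotopy only in
dimensions $\le d-2$, because permutation modules have no $H^1$. The cells
that are not free have $d\le t/2$ if $t\ge0$, and $d\ge t/2$ if $t<0$. This
gives the assertions about $\phi$ and $\psi$.

For $0\le n<t/2$, the homology of a summand is that of its $G'$-fixed
sphere. It vanishes over $G'$, and hence for the induced summands. For
$S^{m\rho}$ it is the homology of $S^{m+m\sigma}$ below the top dimension,
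which has the basis $a_\sigma^iu_{2\sigma}^j$ with $i+2j=m$ and $i\ge1$.
This proves (i).

For $t<0$ we need the cohomology of the dual spheres in degrees
$d=-n\le|t|/2+1$. The group
$\tilde H^d_{G'}(S^{i\rho_2})=\tilde H^{d-i-1}(\mathbf{RP}^{i-1})$ vanishes
for $d\le i+2$. This disposes of $G'$ and of the induced summands. It also
shows that the first of the maps
\[
\tilde H^d_G(S^{m\rho})\xleftarrow{\ a_\sigma^2\ }
\tilde H^d_G(S^{m\rho+2\sigma})\xrightarrow{\ a_\lambda^m\ }
\tilde H^d_G(S^{m+(m+2)\sigma})=\tilde H^{d-m-1}(\mathbf{RP}^{m+1})
\]
is bijective for $d\le2m+1$. The second is bijective there by a count of
cell dimensions. In this range the last group is $\F$ when $d=m+1+2j$ with
$j\ge1$, and is zero otherwise. We call its generator $z_{m-2j,j}$. These
groups lie in the negative cone of $\pi^{G/G'}_\star\HZ$, in which
$a_\sigma$ and $u_{2\sigma}$ act bijectively between nonzero $2$-torsion
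groups \cite{Dug}. This gives the products. Finally $\psi$ is onto in
excess $2$ and kills transfers there, so $z_{0,j}=\psi(x^{-j})$.
\end{proof}

\begin{thm}\label{thm-slice}
{\bf The slice differentials.}
Consider the Tate differentials of Propositions \ref{prop-C2} and
\ref{prop-d3} and Theorem \ref{thm-tate}.
\begin{enumerate}
\item[(i)] The slice differentials in stems $n\ge0$ are the Tate
differentials whose source has filtration $\ge0$ and whose target has
excess $\le4$, together with
\[
d_5(f^ix^j)=jf^{i+3}x^{j-1}\qquad(i,j\ge0).
\]
\item[(ii)] Those in stems $n<0$ are the images under $\psi$ of the Tate
differentials whose target has filtration $\le-1$ and whose source has
excess $\ge0$, together with
\[
d_5z_{i,j}=jf^3z_{i,j+1}\qquad(i,j\ge1).
\]
\end{enumerate}
Hence $E_{14}=E_\infty$. The slice filtration of $\upi_nK$ is that of $E^h$
for $n\ge0$, and that of $E^o$ for $n<0$.
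\end{thm}

\begin{proof}
A map of complexes is injective on homology at a spot where it is
injective, provided it is surjective at the preceding spot. It is
surjective on homology at a spot where it is surjective, provided it is
injective at the next one. Also $E_2$ vanishes in stem $-1$, and in stem
$0$ it lies in filtration $0$. Starting from Proposition
\ref{prop-slices}, induction on $r$ therefore shows:
\begin{itemize}
\item in stems $n\ge0$, $\phi_r$ is injective in excess $\le4$ and
surjective in excess $\le3-r$;
\item in stems $n<0$, $\psi_r$ is surjective in excess $\ge2$ and injective
in excess $\ge r+3$.
\end{itemize}
This identifies the differentials in (i) with target of excess $\le4$, and
those in (ii) with source of slice excess $\ge2$.

The remaining targets in (i) are the $f^ix^j$ with $i\ge3$. They are not
hit by $d_3$, since a source would have excess $\ge2$ and lie in a slice of
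dimension $2$ modulo $4$, where such groups vanish. The stated $d_5$s
follow from (D), and the other classes of excess $0$ are transfers of
permanent cycles. Nothing of excess $\ge6$ is left in $E_6$.

The remaining sources in (ii) are the $z_{i,j}$ with $i\ge1$. In negative
stems, slices of dimension $2$ modulo $4$ contribute nothing in excess
$\le2$. So $d_3z_{i,j}=0$ for $i\ge2$, and then for all $i$ after
multiplying by $f$. For the same reason no $d_3$ hits $z_{i,j}$,
$fz_{0,j}$ or $f^2z_{0,j}$. The last two are the nonzero classes
$\psi(fx^{-j})$ and $\psi(f^2x^{-j})$ when $j\ge2$. For $i\ge3$ we have
\[
d_5(xz_{i,j})=z_{i-3,j}+x\,d_5z_{i,j},
\]
and the left side vanishes for $j=1$. Induction on $j$ gives
$d_5z_{i,j}=jz_{i-3,j+1}$, and multiplication by $f$ gives the cases $i<3$.
So each $z_{i,j}$ with $i\ge1$ supports a $d_5$ if $j$ is odd, and is hit
by one if $j$ is even.

Thus $\phi_\infty$ is injective for $n\ge0$, and $\psi_\infty$ is
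surjective for $n<0$. The slice filtration is finite in each stem, so the
filtrations agree as claimed.
\end{proof}

For example, in the first quadrant we have $d_5\Delta=\nu x$,
$d_7(2\Delta)=yx$, $d_7\Delta^2=yx\Delta$, $d_{11}(y\Delta)=f^2x^2$ and
$d_{13}(f\Delta^2)=x^4$.

\section{Exotic Mackey functor extensions}\label{sec-exotic}

\begin{lem}\label{lem-ext}
{\bf Transfers and restrictions in $M$.}
Let $\tilde p\in M^G$ lift $p\in P$.
\begin{enumerate}
\item[(i)] The element $\tau^i\tilde p$ is not a transfer for $i\le5$. The
element $\tau^if\tilde p$ is a transfer if and only if $i\ge5$. The element
$\tau^if^2\tilde p$ is a transfer for $i\ge2$.
\item[(ii)] For $\ell\in\Lambda$, every lift of $\nu\ell$ or $\nu^2\ell$ to
$M^G$ has nonzero restriction.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\hE_{14}=0$ we have $\tau^6M=\tau^7M$, and so $\tau^6M=0$. By
\eqref{eq-couple} and Theorem \ref{thm-tate}, $\tau^if\tilde p\ne0$ for
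$i\le5$, and $\tau^if^2\tilde p=0$ exactly for $i\ge5$. Also
$\tau^2f^3=0$. Now (i) follows from $\ker f=\im\tr$.

Any $z\in\hE_2$ with $fz=\nu\ell$ has an odd coefficient on $u\ell$, and so
supports a $d_3$. The only $z$ with $fz=\nu^2\ell$ is $fw\ell$, which
supports a $d_5$. Hence the lifts in (ii) are not in $fM^G=\ker\res$.
\end{proof}

Put $g=x\Delta^2$, of bidegree $(20,4)$. The group $P$ is generated by $g$
and $\Delta^4$. Let $\varepsilon:A\to\F$ be the ring map sending $\alpha$
and $\beta$ to $1$, and let $\mm_n$ be its kernel on $A_n$.

Table \ref{tab} covers $0\le n<32$, with $j=\lfloor n/8\rfloor$. For other
stems, multiply all names by the appropriate power of $\Delta^4$. The
symbol $\gen z$ denotes $\Z/2$ generated by an element detected by $z$.
Its two subscripts are the slice filtrations of that element in
nonnegative and in negative stems.

\begin{table}[ht]
\caption{The homotopy of $K$. In unlisted stems both groups are zero.}
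\label{tab}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|l|l}
n&\pi_n^{G'}K&\pi_n^GK\\ \hline
0&A_n&A_n^G\\
8&\mm_n&(1+\gamma)\mm_n\oplus\gen{x^2}_{8,-4}\\
16&A_n&(1+\gamma)A_n\\
24&\mm_n&(1+\gamma)\mm_n\\ \hline
1&X=B_1&X^\gamma\oplus\gen{f}_{3,-9}\\
9&X=\eta B_0\bD&\text{an extension of }X^\gamma\text{ by }\gen{fx^2}_{11,-1}\\
17&X=B_1\bD^2&X^\gamma\\
25&X=\eta B_0\bD^3&X^\gamma\\ \hline
2&A_n/2\oplus\gen{c}_{2,-4}&(A_n)_G\oplus\gen{f^2}_{6,-4}\\
18&A_n/2\oplus\gen{c\bD^2}_{2,-4}&(A_n)_G\\
10,\,26&A_n/2&(A_n)_G\\ \hline
3,\,19&\gen{\eta_0^3\bD^j}_{3,-3}&\Z/4\{\nu\Delta^j\}_{1,-3}\\
27&0&\gen{y\Delta^3}_{3,-3}\\ \hline
4&A_n\oplus\gen{c^2}_{4,-2}&(A_n)_G\\
12&A_n&(A_n)_G/\text{torsion}\\
20&A_n\oplus\gen{c^2\bD^2}_{4,-2}&(A_n)_G+\Z/4\{g\}_{4,-8}\\
28&A_n&(A_n)_G\\ \hline
5&\gen{\eta_0^5}_{5,-1}&0\\
21&\gen{\eta_0^5\bD^2}_{5,-1}&\gen{fg}_{7,-5}\\ \hline
6&\gen{\eta_0^6}_{6,0}&\gen{\nu^2}_{2,-2}\\
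14&0&\gen{f^2xw^2}_{2,-8}\\
22&\gen{\eta_0^6\bD^2}_{6,0}&\Z/4\{\nu^2\Delta^2\}_{2,-2}
\end{array}$
\end{table}

\begin{thm}\label{thm-homotopy}
{\bf The homotopy Mackey functors of $K$.}
The underlying group of $\upi_nK$ is $A_n$, and its other values are those
of Table \ref{tab}. For $n\equiv0,1$ modulo $8$, the unnamed parts are
related by inclusions of fixed points and sums over conjugates, apart from
the extension in stem $9$ given below. For $n\equiv2,4$ modulo $8$, they
are the images of the transfers from $A_n$.

In the following formulas $j$ is even, except in the first one. The exotic
extensions in nonnegative stems are, with their filtration jumps,
\begin{align*}
\tr_1^2(a\delta^{2j})&=\eta\bar a\bD^j
  &&(a\in A_2\text{ with class }\bar a\in B_1)&&2,\\
\tr_1^2(a\delta^{2j})&=\varepsilon(a)\eta_0^6\bD^j&&(a\in A_6)&&6,\\
\tr_1^4(\delta^{2j+1})&=2x\Delta^j&&&&4,\\
\tr_1^4(\delta^7)&=x^2g&&&&12,\\
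\tr(c)&=f^2&&&&4,\\
\tr(\eta\bD)&=fx^2&&&&10,\\
\tr(\eta_0^6\bD^2)&=f^2g&&&&4,\\
\res(\nu\Delta^j)&=\eta_0^3\bD^j&&&&2,\\
\res(\nu^2\Delta^j)&=\eta_0^6\bD^j&&&&4,
\end{align*}
and their consequences under composition and $\tr\circ\res=2$. The other
nonzero maps on named generators are $\tr(\eta_0^3\bD^j)=y\Delta^j$,
$\tr(c^2\bD^j)=2x\Delta^j$ and $\res g=c^2\bD^2$. The same formulas hold in
negative stems.

For $n<0$, filtration $0$ is the image of the transfer from $A_n$. For
$n\equiv0$ modulo $8$, the successive terms of
\[
2A_n\subset\mm_n\subset A_n\qquad\text{and}\qquad
2(1+\gamma)A_n\subset(1+\gamma)\mm_n\subset(1+\gamma)A_n\subset A_n^G
\]
begin in filtrations $0,-2,-6$ and $0,-2,-4,-12$, as far as they occur. For
$n\equiv1$ modulo $8$, the groups $\eta B_0\bD^j$ and $X^\gamma$ have
filtration $-1$, and the rest of $X$ has filtration $-5$.
\end{thm}

With the subscripts in the table, the last paragraph gives the filtration
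of every element in negative stems. It therefore also shows which of the
structure maps are exotic there.

\begin{proof}
Nothing below changes on multiplying names by $\Delta^4\in P$. We first
list the classes detecting $T_n$, using Lemma \ref{lem-pi}(i). The targets
of $d_3$ give $\eta B_{s-1}\bD^j$ over $G'$ and
$[B^\gamma_{s-1}]\Delta^j$ over $G$, for $s=1,2$ and all $j$. The targets
of the longer differentials give $\eta_0^s\bD^j$ over $G'$, for
$1\le s\le6$ and even $j$. Over $G$ they give
\[
\begin{array}{ll}
d_5:\ \nu\Delta^j,\ \nu^2\Delta^j,\ 2x\Delta^j\quad(j\text{ even}),&
d_7:\ y\Delta^j\ (j\text{ even}),\ y\Delta^3,\\
d_{11}:\ f^2xw^2,\ f^2,\ f^2g,&
d_{13}:\ g,\ x^2,\ x^2g,\ f,\ fg,\ fx^2 .
\end{array}
\]
By Lemma \ref{lem-ext}(i), the elements detected by $fx^2$, $f^2$ and
$f^2g$ are transfers, and those detected by $f$ and $fg$ are not. Neither
is the one detected by $x^2$, whose image in $M_{8,0}$ has the form
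$\tau^4\tilde p$. We now go through the stems.

\emph{$n=8j$.} Over $G'$, the permanent cycles in $\hat H^0$ are $B_0\bD^j$
for even $j$ and $\eta B_{-1}\bD^j$ for odd $j$. The latter group is the
image of $\mm_n$. Over $G$ we have
$\hat H^0=\Z/4\,\Delta^j\oplus[B^\gamma_{-1}]\Delta^j$. The second summand
consists of permanent cycles and is the image of $(1+\gamma)\mm_n$. In the
first, the permanent cycles are generated by $\Delta^j$, $0$, $2\Delta^j$
and $0$ for $j=0,1,2,3$. The only torsion is $x^2$. Since it is not a
transfer, the image of $\tr$ is a complement to it.

\emph{$n=8j+1$.} Restriction maps $\pi_n^GK$ onto
$X^\gamma=\eta B_0^\gamma\bD^j$, with kernel $\gen f$ for $n=1$,
$\gen{fx^2}$ for $n=9$, and zero otherwise. For $n=1$ we have
$X^\gamma=(1+\gamma)X$, and the image of $\tr$ is a complement to
$\gen f$. For $n=9$, $fx^2$ is the transfer of an element, which must be
invariant because $\res\tr=1+\gamma$. Now
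$X^\gamma=\F\,\eta\bD\oplus(1+\gamma)X$, and $\tr$ kills $(1+\gamma)X$. So
$\tr(\eta\bD)=fx^2$, and this is twice any element that restricts to
$\eta\bD$.

\emph{$n=8j+2$.} Here $(A_n)_H=\hat H^{-1}(H;A_n)$, which is
$B_1\bar u\bD^j$ over $G'$ and $[B_0^\gamma]u\Delta^j$ over $G$. On both
groups $d_3$ is injective. By Lemma \ref{lem-pi}(ii), $\tr_1^H$ embeds
$(A_n)_H$, with the stated formula. What is left is $c\bD^j$ for even $j$,
and $f^2$ for $n=2$. The transfer of $c\bD^j$ vanishes in $\hE_2$, since it
lies in the even cohomology of the sign module. It is therefore $0$ or
$f^2$. As $f^2$ is a transfer and does not come from $A_n$, we get
$\tr c=f^2$.

\emph{$n=8j+3$.} For even $j$, Lemma \ref{lem-ext}(ii) forces
$\res(\nu\Delta^j)=\eta_0^3\bD^j$. The transfer of this element is
$y\Delta^j$, so the group is cyclic of order $4$.

\emph{$n=8j+4$.} The differential $d_3$ is injective on $\hat H^0$, so the
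torsion free quotients consist of norms. The group $(A_n)_{G'}=A_n$ is
torsion free. The torsion of $(A_n)_G$ is generated by $\delta^{2j+1}$,
whose Tate class is $fw\Delta^j$. This supports a $d_5$ to $2x\Delta^j$ for
even $j$, is a permanent cycle for $j=1$, and supports a $d_{13}$ to $x^2g$
for $j=3$. Lemma \ref{lem-pi}(ii) gives the transfers. The maps on
$c^2\bD^j$ and $g$ are visible in $\hE_2$, with nothing in higher
filtration.

\emph{$n=8j+5$.} There is no extension, because $fg$ is not a transfer.

\emph{$n=8j+6$.} The Tate class of $a\delta^{2j}$ over $G'$ is
$\bar a\bar w\bD^j$ with $\bar a\in B_3$. For even $j$ its $d_7$ is
$\varepsilon(a)\eta_0^6\bD^j$, which gives $\tr_1^2$. Lemma
\ref{lem-ext}(ii) gives the restriction of $\nu^2\Delta^j$. For $n=6$ there
is no class of high enough filtration to be the transfer of $\eta_0^6$. For
$n=22$ the element $f^2g$ is a transfer, necessarily of $\eta_0^6\bD^2$,
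so the group is cyclic of order $4$.

Finally let $n<0$. By Theorem \ref{thm-slice}, Lemma \ref{lem-pi}(iii) and
\eqref{eq-couple}, a class of Tate filtration $s$ that is hit by a $d_r$
has a representative of slice filtration $s-r+1$, and none of higher
filtration. This gives the stated numbers. Modulo the image of $\tr_1^H$,
the choice of representative matters only over $G$ in stems $1$ and $8$.
There the chosen complements are transfers, and the transfer does not lower
filtration, so they have the filtrations stated.
\end{proof}

\begin{cor}\label{cor-k}
{\bf The connective spectrum.}
The slice $E_2$-term of $k$ is given by Proposition \ref{prop-slices}(i),
with $\Z[\alpha,\beta]$ in place of $A$. The map $k\to K$ is injective on
every page and on homotopy. So the differentials are those of Theorem
\ref{thm-slice}(i), and $\upi_*k$ consists of the elements of $\upi_*K$
that are zero or are detected by classes from $E_2(k)$.
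\end{cor}

\begin{proof}
The calculations of $E_2$ apply with $\F[\eta_0,\eta_1]$ in place of $B$,
and show that $E_2(k)\to E_2(K)$ is injective. Injectivity passes to the
next page if each class from $k$ that is hit in $K$ is hit by a class from
$k$. For $d_3$ this holds because $\eta b$ is a polynomial only if $b$ is.
For the longer differentials, the sources are monomials, and those in the
first quadrant come from $k$. Lastly, each group in Table \ref{tab} meets
at most one of the filtrations $0$, $1$ and $2$, and its classes of higher
filtration are monomials coming from $k$.
\end{proof}

\begin{rem}
{\bf Comparison with \cite{HHR17}.}
The classes $f$, $x$, $y$, $\Delta$ and $g$ are called $f_1$, $x_4$, $x_3$,
$\Delta_1$ and $\overline\kappa$ there. The infinite families in low
filtration, which are left out of the reduced charts there, are retained in
Table \ref{tab}. Our first two transfer formulas differ from those printed
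in the arXiv version. We find $\tr_1^2\alpha=\eta_0(\eta_0+\eta_1)$ instead
of $\eta_0^2$. We also find that $\eta_0^6$ is the transfer of $\alpha^3$.
It cannot be the transfer of $\alpha^3+\beta^3$, since the transfer
commutes with $\gamma$.
\end{rem}

\end{document}
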